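\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ind}{ind}
\numberwithin{equation}{section}

\begin{document}

\title{Minimal contact atlases in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B(M)$ and $\C(M,\xi)$ be the least numbers of smooth balls and of contact balls
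that cover a closed connected contact manifold $(M,\xi)$.
Chekanov, van Koert and Schlenk proved that $\C(M,\xi)\le\dim M+1$.
We show that $\C(M,\xi)=\B(M)$ unless $M$ is homeomorphic to a sphere.
On such a sphere, $\C(M,\xi)=2$ if the complement of a point is the standard contact
Euclidean space, and $\C(M,\xi)=3$ otherwise.
In all cases $\C(M,\xi)$ exceeds the Lusternik--Schnirelmann category by at most one.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $(M,\xi)$ is a closed connected contact manifold of dimension $d=2n+1$.
The contact structure need not be co-orientable.
We write $\R^d_\st$ for $\R^{2n}\times\R$, with coordinates $(w,z)=(x,y,z)$ and the contact
structure defined by
\[
\alpha_0\,=\,dz+\tfrac12\sum_{j=1}^n(x_j\,dy_j-y_j\,dx_j).
\]

\medskip\noindent
{\bf Definition.}
An open subset of $M$ is a \emph{smooth ball} if it is diffeomorphic to $\R^d$, and a
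\emph{contact ball} if it is contactomorphic to $\R^d_\st$.
Let $\B(M)$ and $\C(M,\xi)$ be the least numbers of smooth balls and of contact balls
that cover $M$.

\medskip
Clearly $\B(M)\le\C(M,\xi)$. This paper is about the following

\medskip\noindent
{\bf Problem.} \emph{By how much can $\C(M,\xi)$ exceed $\B(M)$?}

\medskip
Chekanov, van Koert and Schlenk \cite{CKS} proved that $\C(M,\xi)\le d+1$, adapting
the work of Rudyak and Schlenk \cite{RuS} on symplectic manifolds.
For $d=3$ they showed that $\C(M,\xi)=\B(M)$, except that overtwisted $3$-spheres need
three contact balls.
For $d\ge5$ they gave better bounds for spaces of contact elements and for connected sums,
and found spheres with $\C\ge3$.
As far as we know, $d+1$ has remained the best general bound.
Our main result removes the dimension from the estimate.

\begin{main}\label{t:1}
Every closed connected contact manifold satisfies
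\[
\B(M)\,\le\,\C(M,\xi)\,\le\,\max\{\B(M),3\}.
\]
\end{main}

The number $3$ cannot be lowered, in view of the spheres just mentioned.
Since $\B(M)=2$ exactly when $M$ is homeomorphic to $S^d$, it remains to decide between
the values $2$ and $3$ on spheres.

\begin{main}\label{t:2}
Let $p\in M$. Then
\[
\C(M,\xi)\,=\,
\begin{cases}
2&\text{if $(M\setminus\{p\},\xi)$ embeds into $\R^d_\st$},\\
3&\text{if it does not, and $M$ is homeomorphic to $S^d$},\\
\B(M)&\text{otherwise}.
\end{cases}
\]
The first case occurs if and only if $(M\setminus\{p\},\xi)$ is contactomorphic to $\R^d_\st$.
\end{main}

That $\C(S^d,\xi)=2$ forces such an embedding is \cite[Proposition 8.4]{CKS}.
For $d=3$ the first case is that of the tight sphere.
For $d\ge5$ we do not decide whether the standard sphere is the only example of the first case.
This problem of Lutz \cite{Lu} is discussed in Section~\ref{s:ex}.

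The next result determines $\C(M,\xi)$, up to an error of one, from the homotopy type of $M$.
Here $\cat(M)$ is the least number of open sets, each contractible in $M$, that cover $M$.

\begin{main}\label{t:3}
Every closed connected contact manifold satisfies
\[
\cat(M)\,\le\,\C(M,\xi)\,\le\,\cat(M)+1.
\]
\end{main}

Section~\ref{s:top} deduces Theorem~\ref{t:3} from Theorem~\ref{t:1}.
Section~\ref{s:charts} contains preliminaries.
Sections~\ref{s:flat} and~\ref{s:flow} provide the two tools for Theorem~\ref{t:1},
an approximation result for isotopies and a contact flow with short orbits.
Theorems~\ref{t:1} and~\ref{t:2} are proved in Sections~\ref{s:proof1} and~\ref{s:proof2},
and Section~\ref{s:ex} gives examples.

\section{Bounds for $\B(M)$}\label{s:top}

We recall some facts collected in \cite[Sections 2 and 5]{CKS}.
One has $\cat(M)\le\B(M)$, with equality for $d\le3$.
As $d$ is odd, $\B(M)=2$ if and only if $M$ is homeomorphic to $S^d$.
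If $M$ is $p$-connected, then
\begin{equation}\label{e:conn}
\B(M)\,\le\,\frac d{p+1}+1.
\end{equation}
Singhof \cite{Si} proved that $\B(M)=\cat(M)$ when the category is large enough in terms of the
dimension and the connectivity.
We have not found the following complement in the literature.
Its proof combines Ostrand's multiple covers \cite{Os} with the classical method of grouping
barycentres by dimension, compare \cite{Mo}.

\begin{proposition}\label{p:cat}
If $d=2n+1\ge5$ and $\cat(M)\ge3$, then $\B(M)\le\cat(M)+1$.
\end{proposition}

\begin{proof}
Put $k=\cat(M)+1\ge4$, and cover $M$ by open sets $A_1,\dots,A_{k-1}$ contractible in $M$.
For each $c$, consider the set of points that lie in $A_c$ only.
These sets are closed and disjoint.
Let $A_k$ be a union of disjoint open neighbourhoods of them, the $c$-th one inside $A_c$.
Then $A_k$ is contractible in $M$, and every point lies in two of $A_1,\dots,A_k$.

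Choose continuous functions $\mu_c\colon M\to[1,n]$, with $\mu_c=1$ outside $A_c$,
such that at each point at least two of them equal $n$.
Their sum $\mu$ is at least $2n+2$. Set $t_0=0$ and
\[
t_c=\frac{2n+2}{\mu}\,(\mu_1+\dots+\mu_c),\qquad
E_{i,c}=\{t_{c-1}\le i+\tfrac12\le t_c\}\quad(0\le i\le d,\ 1\le c\le k).
\]
For each $i$ the closed sets $E_{i,1},\dots,E_{i,k}$ cover $M$.
Where $\mu>2n+2$, the interval $[t_{c-1},t_c]$ is shorter than $\mu_c$.
Where $\mu=2n+2$, it has integer endpoints and length $\mu_c$.
So for fixed $c$, a point lies in at most $n$ of the sets $E_{i,c}$,
and in at most one if it is outside $A_c$.

Take a triangulation so fine that whenever a simplex meets some of the closed sets
$E_{i,c}$ and $M\setminus A_c$, these sets have a common point.
Give the barycentre of each $i$-simplex a colour $c$ such that it lies in $E_{i,c}$.
Let $L_c$ be the full subcomplex of the barycentric subdivision spanned by the vertices of colour $c$.
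Then $\dim L_c\le n-1$, and the simplices of $L_c$ of positive dimension lie in $A_c$.
Hence $L_c$ is null-homotopic in $M$.

By general position, the inclusion of $L_c$ extends to a PL embedding of the cone on $L_c$.
A regular neighbourhood of this cone is a PL ball with $L_c$ in its interior.
By uniqueness of regular neighbourhoods \cite[Chapter 3]{RS}, every regular neighbourhood of $L_c$
lies in the interior of some PL ball, and this interior is a smooth ball by \cite{St}.
The simplicial neighbourhoods of $L_1,\dots,L_k$ in the second barycentric subdivision are regular
and cover $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:3}, given Theorem~\ref{t:1}]
Since $\cat(M)\ge2$, it suffices to show that $\B(M)\le\cat(M)+1$.
This holds for $d\le3$.
If $d\ge5$ and $\cat(M)=2$, then $M$ is a homotopy sphere (see \cite{DKR}),
and $\B(M)=2$ by \eqref{e:conn}.
The remaining case is Proposition~\ref{p:cat}.
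\end{proof}

\section{Contact charts}\label{s:charts}

For a contact form $\alpha$ with Reeb field $R$, the contact vector field $X_H$ of a function $H$
is defined by $\alpha(X_H)=H$ and $i_{X_H}d\alpha=dH(R)\,\alpha-dH$.
To \emph{cut off} $X_H$ is to multiply $H$ by a bump function.
The dilations $\delta_s(w,z)=(sw,s^2z)$ form a contact flow on $\R^d_\st$.

We use three standard facts freely.
Contactomorphisms act transitively on a connected contact manifold.
Euclidean balls about the origin of $\R^d_\st$ are contact balls \cite[Proposition 3.1]{CKS}.
The complement of a point in the standard sphere $S^d_\st$ is contactomorphic to $\R^d_\st$
\cite[Proposition 2.1.8]{Ge}.

Fix a Riemannian metric on $M$.
On $\R^d$ we use the complete metric $g_0=\alpha_0^2+|dw|^2$.

\begin{lemma}\label{l:chart}
Every point of $M$ lies in arbitrarily small contact balls $\Omega$ with the following property.
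For every $\eps>0$ there is an $\eps$-Lipschitz contactomorphism $(\R^d_\st,g_0)\to\Omega$.
\end{lemma}

\begin{proof}
The map $(w,z)\mapsto(1,2z,w)\in\R^{2n+2}$ pulls the radial Liouville form back to $\alpha_0$.
Followed by radial projection, it is a contactomorphism onto an open hemisphere of $S^d_\st$.
The first map sends $g_0$-unit vectors at $(w,z)$ to vectors of length at most $3+|w|$,
and the differential of the second has norm at most $(1+|w|^2)^{-1/2}$.
So the composition is Lipschitz.
The closed hemisphere is a compact subset of a punctured sphere, which we identify with a small
contact ball in $M$ so that the centre of the hemisphere goes to the given point.
This gives a Lipschitz chart.
Finally, $\delta_s$ is $s$-Lipschitz for $s\le1$, and precomposing with it does not change the image.
\end{proof}

The next lemma is the usual infinitesimal form of isotopy extension.

\begin{lemma}\label{l:ext}
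Let $S$ be a submanifold transverse to $\ker\alpha$, and let $Z$ be a vector field along $S$ with
\begin{equation}\label{e:ext}
\bigl(i_Zd\alpha+d(\alpha(Z))\bigr)\big|_{TS}\,=\,\mu\,\alpha|_{TS}
\end{equation}
for some function $\mu$ on $S$. Then $Z$ extends to a contact vector field near $S$.
\end{lemma}

\begin{proof}
By \eqref{e:ext} there is a function $H$ with $H=\alpha(Z)$ and $dH=\mu\alpha-i_Zd\alpha$
at the points of $S$. There $dH(R)=\mu$, and hence $X_H=Z$.
\end{proof}

The extension can be made smoothly in parameters.
Condition \eqref{e:ext} always holds if $S$ is a curve.
By Cartan's formula, it also holds for the velocity of a family of embeddings $f_t$ for which
$f_t^*\alpha$ changes only by positive factors.

\begin{lemma}\label{l:gen}
Let $Y$ be a manifold with a contact form, $\Sigma\subset Y$ a submanifold of codimension $c$,
and $P\subset\Sigma$ compact. Suppose that $(l+1)c>\dim Y$.
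Then there is an arbitrarily $C^\infty$-small compactly supported contact isotopy, with time-one map $\kappa$,
such that no Reeb orbit is tangent to order $l$ to $\kappa(\Sigma)$ at a point of $\kappa(P)$.
\end{lemma}

\begin{proof}
Let $\sigma^t$ be the Reeb flow.
By Lemma~\ref{l:ext}, every vector field along a short Reeb arc extends to a compactly supported
contact vector field.
So there is a finite-dimensional family of contact isotopies, with time-one maps $\kappa_s$ and
$\kappa_0=\mathrm{id}$, such that
\[
(s,x)\,\longmapsto\,\text{the $l$-jet at $t=0$ of }\ t\mapsto\kappa_s^{-1}\sigma^t(x)
\]
is a submersion to the space of $l$-jets of curves, for $s$ small and $x$ near $P$.
The jets of curves in $\Sigma$ form a submanifold of codimension $(l+1)c>\dim Y$.
By Sard's theorem it is missed for almost all $s$.
\end{proof}

\section{Flat sets and slim sets}\label{s:flat}

In Sections~\ref{s:flat} and~\ref{s:flow} we assume that $n\ge2$.
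For an open set $W\subset M$, let $\cD(W)$ be the group of time-one maps of smooth isotopies with
compact support in $W$. Define $\cC(W)$ in the same way using contact isotopies.

\medskip\noindent
{\bf Definition.}
Let $P$ be a compact subset of a submanifold $P^+$ of $M$.
We call $P$ \emph{flat} if $\dim P^+\le n$ and $P^+$ lies in a contact submanifold $V$ diffeomorphic
to $\R^{d-2}$.
We call $P$ \emph{slim} if
\begin{equation}\label{e:slim}
\dim(T_xP^+\cap\xi_x)\le n-1
\end{equation}
for all but finitely many $x\in P$.

\medskip
Points are flat, and compact subsets of submanifolds of dimension at most $n-1$ are slim.

\begin{lemma}\label{l:slim}
A point $x\in P$ at which \eqref{e:slim} holds has a flat neighbourhood in $P$.
\end{lemma}

\begin{proof}
The symplectic orthogonal of $T_xP^+\cap\xi_x$ in $\xi_x$ has dimension at least $n+1$,
so it contains a symplectic plane $\Pi$.
Add to $\Pi^\perp\subset\xi_x$ a line transverse to $\xi_x$, taken in $T_xP^+$ if possible.
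The sum has dimension $d-2$ and contains $T_xP^+$.
It is therefore tangent to a submanifold $V$ containing a neighbourhood of $x$ in $P^+$,
and $V$ is a contact submanifold near $x$.
\end{proof}

The following proposition says that flat sets can be moved by contact isotopies almost as freely
as by smooth ones.
It is a variant of Gromov's $h$-principle for isocontact embeddings of open manifolds in codimension two
\cite[3.4.3]{Gr}, \cite[12.3]{EM}, and Step~4 uses the Nash-type twisting from that theory.
Since we need this particular relative form, we give a complete proof.

\begin{proposition}\label{p:flex}
Let $W\subset M$ be open and $P\subset M$ flat.
Every $\phi\in\cD(W)$ is a uniform limit of maps $\psi\circ\theta$ with $\psi\in\cC(W)$ and
$\theta\in\cD(W\setminus P)$.
\end{proposition}

\begin{proof}
{\bf Step 1. Reduction to vertical maps.}
Let $\cG$ be the set of those $\phi\in\cD(W)$ for which the assertion holds for all flat $P$.
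It is closed in $\cD(W)$ under uniform limits. It is also closed under composition.
Indeed, approximate $\phi_1$ by $\psi_1\theta_1$ for the set $P$, and $\phi_2$ by $\psi_2\theta_2$
for the flat set $\psi_1(P)$. Then $\phi_2\phi_1$ is approximated by
\[
\psi_2\theta_2\psi_1\theta_1\,=\,(\psi_2\psi_1)\,(\psi_1^{-1}\theta_2\psi_1)\,\theta_1 ,
\]
and the last two factors lie in $\cD(W\setminus P)$.

Reeb fields of local contact forms span each tangent space.
So a compactly supported vector field on $W$ is a finite sum of fields $gR$, where $R$ is such a Reeb field
and $g$ has compact support in a flow box of $R$.
By the Lie--Trotter formula, products of flow maps of these fields are uniformly dense in $\cD(W)$.
We may thus assume that $\phi$ is supported in a flow box $O=O'\times(z_0,z_1)\subset W$, in which
$R=\partial_z$ and $\alpha-dz$ is a form on $O'$, and that
\[
\phi(w,z)=(w,z+G(w,z)),\qquad \supp G\subset O\text{ compact},\qquad RG>-1.
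\]

\smallskip\noindent
{\bf Step 2. General position.}
We may replace $P$ by $\kappa(P)$ for any $\kappa\in\cC(W)$ close to the identity,
because $\psi\theta\kappa=(\psi\kappa)(\kappa^{-1}\theta\kappa)$.
Fix an open set $O_1\supset\supp G$ with compact closure in $O$, and write $P_1=P\cap\overline{O_1}$.
As $P^+$ has codimension at least $n+1$, Lemma~\ref{l:gen} with $l=1$, applied to a slightly larger
compact part of $P$, lets us assume:
\begin{itemize}
\item[(G1)] $R$ is not tangent to $P^+$ at any point of $P_1$.
\end{itemize}

Put $V_O=V\cap O$ and $\alpha_V=\alpha|_{V_O}$.
The symplectic normal bundle of $V_O$ has rank two and is trivial as a real bundle, hence trivial.
By the neighbourhood theorem for contact submanifolds \cite[Theorem 2.5.15]{Ge}, a neighbourhood of $V_O$
is identified with a neighbourhood of $V_O\times\{0\}$ in $V_O\times\CC$ on which
$\alpha=e^k(\alpha_V+r^2d\vartheta)$.
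Here $\zeta=re^{i\vartheta}$ is the coordinate on $\CC$, and $k$ is a function vanishing on $V_O$.
Taking $e^{k/2}\zeta$ as the new fibre coordinate, we get
\begin{equation}\label{e:normal}
\alpha\,=\,e^k\alpha_V+r^2d\vartheta .
\end{equation}
Let $\pr$ be the projection to $V_O$, and put $\tau=d\pr(R)$ along $V_O$.
By \eqref{e:normal}, $\alpha_V(\tau)=1$ and $i_\tau d\alpha_V$ is a multiple of $\alpha_V$.
So $\tau$ is the Reeb field of $\alpha_V$.

Since $n\ge2$, the codimension of $P^+$ in $V$ is positive.
Apply Lemma~\ref{l:gen} in $V_O$ with $l=d$, and extend the resulting isotopy to $O$ by Lemma~\ref{l:ext}.
This preserves (G1) and achieves:
\begin{itemize}
\item[(G2)] every compact orbit segment of $\tau$ meets $P_1$ at only finitely many times.
\end{itemize}

\smallskip\noindent
{\bf Step 3. Making $G$ constant on normal discs.}
We construct compactly supported functions $G_1$ on $V_O$ and $G'$ on $O$, with $G'$ as uniformly close
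to $G$ as we like, such that
\begin{equation}\label{e:adapt}
RG'>-1\ \text{ on }O,\qquad G'=G_1\circ\pr\ \text{ near }P\cap O .
\end{equation}

We first need a small function that increases rapidly along $\tau$, as in \cite{LS}.
Let $\chi\colon V_O\to[0,1]$ have compact support in $V\cap O_1$ and equal $1$ near $P\cap\supp G$.
Fix $\Lambda>2\max_{P_1}|\tau G|$, let $\sigma^s$ be the flow of $\tau$, and let $\eta>0$ be small.
For a function $b\colon V_O\to[0,\Lambda]$ with $b=\Lambda$ on $P_1$, define near $P_1\cup\supp\chi$
\[
h(x)=\int_0^\eta\Bigl(1-\frac s\eta\Bigr)\,b(\sigma^{-s}x)\,ds,\qquad\text{so that}\qquad
\tau h(x)=b(x)-\frac1\eta\int_0^\eta b(\sigma^{-s}x)\,ds .
\]
The time that the segment $\sigma^{[-\eta,0]}x$ spends in a closed neighbourhood of $P_1$ is upper
semicontinuous in $x$.
By (G2) it decreases to zero as the neighbourhood shrinks, and by Dini's theorem it does so uniformly
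for $x\in P_1$.
So if $b$ is supported close enough to $P_1$, then $\tau h\ge\Lambda/2$ on $P_1$.
Moreover $0\le h\le\Lambda\eta$.

Put $G_1=\chi\cdot(G|_{V_O}+h)$. Near $P\cap O$ it equals $G+\chi h$.
On $P\cap\supp G$ we have $\tau G_1=\tau G+\tau h>0$.
On the rest of $P\cap O$ we have $\tau G_1\ge-\Lambda\eta\max|\tau\chi|$.
Hence, for small $\eta$, the function $\widehat G=G_1\circ\pr$ satisfies
\[
R\widehat G=\tau G_1>-1\quad\text{on }P\cap O .
\]

By (G1) we can cover $P_1$ by finitely many open sets with retractions $\pi_i$ to $P^+$ that are
constant along the flow lines of $R$.
Choose bump functions $\rho_i$ supported in these sets, with sum $1$ near $P_1$.
These choices do not depend on $\eta$. Put
\[
G_2\,=\,G+\sum_i\rho_i\cdot(\chi h)\circ\pi_i .
\]
Then $G_2=\widehat G$ on $P\cap O$, and both $G_2-G$ and $RG_2-RG$ are $O(\eta)$.
Fix $\eta$ so small that $G_2$ is close to $G$ and $RG_2>-1$.

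The difference $\widehat G-G_2$ vanishes on $P\cap O$, and it vanishes identically near the points of
$P\cap O$ outside some compact set $P_2\subset P\cap O$.
Take a logarithmic cut-off $\beta\colon O\to[0,1]$, equal to $1$ near $P_2$ and supported in its
$\eta'$-neighbourhood, with $|d\beta|\cdot\dist(\,\cdot\,,P_2)\le\eta'$.
Set $G'=G_2+\beta\,(\widehat G-G_2)$. Then
\[
RG'\,=\,(1-\beta)\,RG_2+\beta\,R\widehat G+O(\eta').
\]
So \eqref{e:adapt} holds for small $\eta'$.

\smallskip\noindent
{\bf Step 4. The twist.}
For $0\le t\le1$ let $\phi_t(w,z)=(w,z+tG'(w,z))$.
By \eqref{e:adapt} this is a compactly supported isotopy of $O$, and $\phi_t^*\alpha=\alpha+t\,dG'$.
Choose a compactly supported $a\colon V_O\to[0,1]$ with $a=1$ on $\supp G_1$.
For a large number $\nu$ define $\zeta_t\colon V_O\to\CC$ by
\[
\zeta_t=(1+t)\,\nu^{-1/2}a\quad(-1\le t\le0),\qquad
\zeta_t=\nu^{-1/2}a\,e^{-i\nu tG_1}\quad(0\le t\le1).
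\]
Let $\gamma$ be a fixed bump function on $\CC$ with small support and $\gamma(0)=1$.
For large $\nu$, the maps
\[
g_t(x,\zeta)=\bigl(x,\zeta+\gamma(\zeta)\zeta_t(x)\bigr)
\]
form a compactly supported isotopy of $O$ that moves points by $O(\nu^{-1/2})$.
Put $f_t=g_t$ for $t\le0$ and $f_t=\phi_t\circ g_t$ for $t\ge0$.
Then $f_{-1}=\mathrm{id}$, and $f_1$ is uniformly close to $\phi$.

By \eqref{e:adapt}, for large $\nu$ we have $G'\circ g_t=G_1$ on a neighbourhood $V'$ of $P\cap O$ in $V_O$.
On $V'$, formula \eqref{e:normal} gives for $t\ge0$
\[
f_t^*\alpha\,=\,e^{k\circ g_t}\alpha_V-t\,a^2dG_1+t\,dG_1\,=\,e^{k\circ g_t}\alpha_V .
\]
For $t\le0$ the same result holds because $\zeta_t$ is real.
Also, $f_t$ is stationary on $V'\setminus\supp a$.
Apply Lemma~\ref{l:ext} to $f_t(V')$, and cut off outside a neighbourhood of $f_t(P\cap\supp a)$.
The $1$-jets of the Hamiltonians vanish along $V'\setminus\supp a$, so we obtain a compactly supported
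contact isotopy $\psi_t$ of $O$ that agrees with $f_t$ on $P$.

The isotopy $\theta_t=\psi_t^{-1}f_t$ fixes $P$ pointwise, so its vector field vanishes on $P$.
Multiplying this field by a function that is $0$ near $P$ and $1$ outside a thin neighbourhood of $P$
changes it by a uniformly small amount.
By Gronwall's inequality, $\theta_1$ is a uniform limit of elements of $\cD(W\setminus P)$.
Since $f_1=\psi_1\theta_1$, the proof is complete.
\end{proof}

\section{A contact flow with short orbits}\label{s:flow}

Contact vector fields that are gradient-like for a Morse function were introduced by Eliashberg and
Gromov \cite{EG}. The idea of obtaining them from holomorphic sections goes back to Giroux \cite{Gi}.
We need a periodic one on $\R^d_\st$.
We write $W^s(q)$ and $W^u(q)$ for the stable and unstable manifolds of a zero $q$.

\begin{proposition}\label{p:flow}
There is a closed manifold $N$, with a contact form and a metric, whose universal cover is
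$(\R^d,\alpha_0,g_0)$ and which carries a Morse function $v$ and a contact vector field $X$
with the following properties.
\begin{itemize}
\item[(a)] $X$ is the gradient of $v$ near the critical points, and $Xv>0$ elsewhere.
In particular $\dim W^s(q)=\ind q$.
\item[(b)] The critical points have distinct values. Those of index at most $n+1$ lie below those of index
at least $n+2$.
\item[(c)] The lengths of all orbits of $X$ are bounded by a constant $L$.
\item[(d)] If $\ind q\le n+1$ and $\delta>0$ is small, then
$D_q=W^s(q)\cap\{v\ge v(q)-\delta\}$ is a disc with slim boundary.
\end{itemize}
\end{proposition}

\begin{proof}
Take a very ample line bundle on an $n$-dimensional abelian variety, with a Hermitian metric whose
curvature is translation invariant.
Let $N$ be the unit circle bundle of the dual bundle, and $\alpha$ its connection form.
The Reeb field $R$ generates the circle action, and $\xi=\ker\alpha$ carries a complex structure $J$.
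The form $d\alpha$ is pulled back from a flat K\"ahler form.
So $\alpha$ and the metric $g=\alpha^2+d\alpha(\cdot,J\cdot)$ lift to $\alpha_0$ and $g_0$ in suitable
coordinates on the universal cover.

A holomorphic section defines a function $u+iv\colon N\to\CC$ with $Rv=u$ and $dv=-du\circ J$ on $\xi$.
Hence $g(X_u,R)=u=dv(R)$, and for $Y\in\xi$,
\[
g(X_u,Y)=d\alpha(X_u,JY)=-du(JY)=dv(Y).
\]
Thus $X=X_u$ is the gradient of $v$.
A basis of sections embeds $N$ in a complex vector space, and $v$ can be the restriction of any real linear
function. So $v$ is Morse for a generic section, and (a) holds.
Adding small bump functions that are constant near the critical points, we make the critical values distinct.

\smallskip
(b) Suppose that $v(p)<v(q)$ are consecutive critical values with $\ind p\ge n+2$ and $\ind q\le n+1$.
In a level set $\Sigma^{2n}$ between them, the spheres $S_p=W^u(p)\cap\Sigma$ and $S_q=W^s(q)\cap\Sigma$
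have dimensions at most $n-2$ and $n$.
Take a collar $\Sigma\times(-\eps,\eps)$ in which $X=\partial_t$, with a $t$-invariant contact form.

A function $H$ on $\Sigma$ generates a contact flow commuting with $\partial_t$.
This induces a flow on $\Sigma$, with time-one map $\bar\kappa_H$.
At each point, the linear map sending the $1$-jet of a Hamiltonian to its contact vector is onto,
and the $t$-invariant jets form a hyperplane.
So the induced vector fields span at least $2n-1$ dimensions at each point of $\Sigma$.
Choose a finite-dimensional space $E$ of functions $H$ for which this is already true.
For small $H$, the solutions $(H,x,y)\in E\times S_p\times S_q$ of $\bar\kappa_H(x)=y$ lie locally in
submanifolds of dimension at most $\dim E+(2n-2)-(2n-1)$.
Hence $\bar\kappa_H(S_p)\cap S_q=\emptyset$ for almost all small $H\in E$.

Let $\kappa$ be the time-one map of $\chi(t)H$, where $\chi=0$ for $t\le-\eps/4$ and $\chi=1$ for
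$t\ge\eps/4$.
Replace $X$ by $\kappa_*X$ on $\{|t|\le\eps/2\}$. The two fields agree near $t=\pm\eps/2$.
The new contact field satisfies (a) and has no orbit from $p$ to $q$.
We can now interchange the values of $v$ at $p$ and $q$, keeping $X$ and (a), by the rearrangement theorem
\cite[Theorem 4.1]{Mi}. (Its proof changes $v$ only by constants near $p$ and $q$, and uses no normal
form for $X$.) Finitely many such steps give (b).

\smallskip
(c) Near a critical point $q$ we have $Xv\ge\mathrm{const}\cdot|X|\,|v-v(q)|^{1/2}$.
So the length of any orbit is at most a constant times
$\int_{\min v}^{\max v}\sum_q|s-v(q)|^{-1/2}\,ds<\infty$.

\smallskip
(d) By the Morse lemma on $W^s(q)$, the set $D_q$ is a round disc in suitable coordinates.
If $\ind q\le n$, its boundary has dimension less than $n$. Let $\ind q=n+1$.

We claim that $T_qW^s(q)\not\subset\xi_q$.
Write $\mathcal L_X\alpha=\mu\alpha$.
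The linearisation of $X$ at $q$ is diagonalisable with non-zero real eigenvalues.
It acts on $T_qN/\xi_q$ by $\mu(q)$, and eigenvectors in $\xi_q$ are $d\alpha$-orthogonal unless their
eigenvalues add up to $\mu(q)$.
If $T_qW^s(q)\subset\xi_q$, then $\mu(q)>0$, so $T_qW^s(q)$ is isotropic of dimension $n+1$.
This is impossible.

After rescaling, $\alpha|_{\partial D_q}$ therefore converges in $C^1$, as $\delta\to0$,
to the restriction of a non-zero constant $1$-form to the unit sphere.
So it has exactly two zeros, and \eqref{e:slim} holds at all other points.
\end{proof}

From now on $X$ and $v$ denote the lifts to $\R^d$, and $\varphi^t$ is the flow of $X$.
Call a contactomorphism of $\R^d_\st$ \emph{short} if it has compact support and moves each point by a
$g_0$-distance of at most $L+1$.

\begin{lemma}\label{l:short}
For every $t\in\R$ and every compact $Z\subset\R^d$, some short contactomorphism agrees with
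$\varphi^t$ on $Z$.
\end{lemma}

\begin{proof}
Let $\chi\colon\R^d\to[0,1]$ have compact support and equal $1$ near the origin, and put
$\chi_s=\chi\circ\delta_s$.
Then $|d\chi_s|=O(s)$ as $s\to0$.
The function $H=\alpha_0(X)$ is bounded, so $X_{\chi_sH}=\chi_sX+O(s)$ uniformly.
Along the orbit of this field through $x$, and for times of size at most $|t|$, the function $\chi_s$ differs
from $\chi_s(x)$ by $O(s)$.
Since $X$ is lifted from a closed manifold, Gronwall's inequality shows that this orbit stays $O(s)$-close
to that of $\chi_s(x)X$, uniformly in $x$.
By (c), the time-$t$ map is short for small $s$.
It equals $\varphi^t$ on $Z$ once $\chi_s=1$ on the $(L+1)$-neighbourhood of $Z$.
\end{proof}

\section{Proof of Theorem~\ref{t:1}}\label{s:proof1}

The case $d=1$ is trivial, and the case $d=3$ is \cite[Theorem 2]{CKS}. Let $n\ge2$.

\medskip\noindent
{\bf Idea of the proof.}
Cover $M$ by $k\ge3$ smooth balls, and give each its own colour.
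We first arrange that, outside $k$ contact balls, every point has two colours.
We then enlarge the contact balls, one chart at a time.
In a chart, the flow of Section~\ref{s:flow} gives a decomposition into tiny handles.
One of the two available colours engulfs the attaching spheres of the handles of index at most $n+1$,
and the other engulfs the cocores of the remaining handles. All these sets are slim.
What is left are small discs, which any third colour can pick up.
As in \cite[Section 4]{CKS}, each chart is treated at a scale so small that the earlier work is not disturbed.

\medskip\noindent
{\bf 1. Admissible pairs}

\smallskip\noindent
Call a pair $(K,F)$ of compact subsets of $M$ \emph{admissible} if there are a contact ball $U\supset K$
and $\phi\in\cD(M\setminus K)$ with $\phi(F)\subset U$.
Thus $K$ is covered by a contact ball, while $F$ can be pushed into this ball smoothly, keeping $K$ fixed.
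We write $K^\eps$ for the closed $\eps$-neighbourhood of $K$.

\begin{lemma}\label{l:adm}
If $(K,F)$ is admissible, then so are the following pairs:
\begin{itemize}
\item[(a)] $(K^\eps,F^\eps)$ for small $\eps$, and $(K',F')$ for compact $K'\subset K$ and $F'\subset F$;
\item[(b)] $(\psi(K),\psi(F))$ for every contactomorphism $\psi$ of $M$;
\item[(c)] $(K\cup P,F)$ for every slim $P\subset F$;
\item[(d)] $(K\cup\{p\},F)$ for every $p\in M$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) are immediate.
For (c), suppose first that $P$ is flat.
By Proposition~\ref{p:flex} there are $\psi\in\cC(M\setminus K)$ and $\theta\in\cD(M\setminus(K\cup P))$ with
$\psi\theta(F)\subset U$.
The contact ball $\psi^{-1}(U)$ contains $K$ and $\theta(F)$, and $\theta(F)\supset P$.
So $(K\cup P,F)$ is admissible.
If $P$ is slim, we first add to $K$ the finitely many points where \eqref{e:slim} fails,
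and then, by (a), a neighbourhood of them.
By Lemma~\ref{l:slim} the rest of $P$ is covered by finitely many flat subsets of $P$, which we add one by one.

For (d), choose a closed round ball $D\subset U$ containing $K\cup\phi(F)$.
Its complement is connected and meets $U$.
Composing $\phi$ with an element of $\cD(M\setminus D)$, we can assume that $\phi(p)\in U$.
So $(K,F\cup\{p\})$ is admissible, and (c) and (a) apply.
\end{proof}

\noindent
{\bf 2. Covering one more chart}

\begin{proposition}\label{p:step}
Let $(K_i,F_i)$, $i=1,2,3$, be admissible pairs.
Let $\Omega\subset F_1\cap F_2$ be a contact ball as in Lemma~\ref{l:chart}, and let $Q\subset\Omega$ be compact.
Then there are compact sets $K_i'\supset K_i$ such that the pairs $(K_i',F_i)$ are admissible and
$Q\subset K_1'\cup K_2'\cup K_3'$.
\end{proposition}

\begin{proof}
Let $e_1<\dots<e_r$ be the critical values of $v$, where $e_1,\dots,e_s$ are those of index at most $n+1$.
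Note that $1\le s<r$.
Choose $\eps$ such that all pairs $(K_i^\eps,F_i^\eps)$ are admissible, and put $\eta=\eps/(2r)$.
Identify $\Omega$ with $\R^d_\st$ by a chart with Lipschitz constant at most $\eta/(L+1)$.
Short contactomorphisms then extend by the identity to contactomorphisms of $M$ that move points by at most $\eta$.

For $0\le j\le2r$, let $\cA_i(j)$ be the family of compact sets $A\subset\R^d$ such that
\[
\bigl(K_i^{\eps-j\eta}\cup A,\ F_i^{\eps-j\eta}\bigr)
\]
is admissible. Lemmas~\ref{l:adm} and~\ref{l:short} give three rules for $A\in\cA_i(j)$.
\begin{itemize}
\item[(R1)] All compact subsets of $A$, and some compact neighbourhood of $A$, lie in $\cA_i(j)$.
\item[(R2)] $A\cup P\in\cA_i(j)$ if $P$ is finite, or if $i\in\{1,2\}$ and $P\subset\R^d$ is slim.
\item[(R3)] If $j<2r$, then $\psi(A)\in\cA_i(j+1)$ for every short $\psi$.
In particular $\varphi^t(A)\in\cA_i(j+1)$ for all $t$.
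\end{itemize}
For (R3), observe that the image under $\psi$ of a $\rho$-neighbourhood of a set contains its
$(\rho-\eta)$-neighbourhood.

Choose $\delta>0$ less than half of each gap between critical values, and so small that the discs $D_q$ of
Proposition~\ref{p:flow}(d) have diameter less than $1$. Put $c_j=e_{j+1}-\delta$.
We prove by induction, for $j=0,\dots,s$:

\smallskip\noindent
{\bf Claim ($j$).}
\emph{Every compact $Z\subset\{v\le c_j\}$ is contained in $A\cup T$ for some $A\in\cA_1(j)$ and
$T\in\cA_3(2j)$.}

\smallskip
Claim (0) holds because $\{v\le c_0\}$ is empty. Assume Claim ($j-1$), and let $Z\subset\{v\le c_j\}$ be compact.
All sets $\varphi^{-t}(Z)$ lie in the closed $L$-neighbourhood $Y$ of $Z$, which is compact.
Let $D_1,\dots,D_m$ be those discs $D_q$ with $v(q)=e_j$ that meet $Y$.
They are disjoint, and their boundaries lie in $\{v=c_{j-1}\}$. Put
\[
Z'=Y\cap\{v\le c_{j-1}\},\qquad Z_\infty=Z'\cup D_1\cup\dots\cup D_m .
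\]
If $y$ is a limit of points $\varphi^{-t_l}(z_l)$ with $z_l\in Z$ and $t_l\to\infty$,
then the forward orbit of $y$ stays in $\{v\le c_j\}$.
So either $v(y)\le c_{j-1}$, or this orbit converges to a critical point of value $e_j$.
In both cases $y\in Z_\infty$. Therefore
\begin{equation}\label{e:attr}
\text{every neighbourhood of $Z_\infty$ contains $\varphi^{-t}(Z)$ for large $t$.}
\end{equation}

By induction and (R1), $Z'=A\cup T$ with $A\in\cA_1(j-1)$ and $T\in\cA_3(2j-2)$.
The spheres $\partial D_l$ are slim.
By (R2) and (R1), the set $A\cup\bigcup_l\partial D_l$ has a neighbourhood $A'\in\cA_1(j-1)$.
The compact set $E=\bigcup_lD_l\setminus\Int A'$ lies in $\{v\ge c\}$ for some $c$ with $c_{j-1}<c<e_j$.

Again by (R2) and (R1), there is a neighbourhood $T'\in\cA_3(2j-2)$ of the union of $T$ and the centres of the
discs $D_l$.
The forward flow of $X$ maps each disc $D_l\cap\{v\ge c\}$ into itself and shrinks it to its centre.
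Cut off $X$ so that it is unchanged near these discs and is supported in disjoint neighbourhoods of them,
each of diameter less than $1$ and contained in $\{v>c_{j-1}\}$.
For a large time, the resulting flow map $\psi$ is short, fixes $T$, and sends $E$ into $T'$.
So $T\cup E\subset\psi^{-1}(T')$.
By (R3) and (R1), the set $T\cup E$ has a neighbourhood $T''\in\cA_3(2j-1)$.

Now $A'\cup T''$ is a neighbourhood of $Z_\infty$.
By \eqref{e:attr} we have $Z\subset\varphi^t(A')\cup\varphi^t(T'')$ for large $t$,
and (R3) gives Claim ($j$).

\smallskip
For the second colour we work from the top.
We show, for $j=r,r-1,\dots,s$, that every compact subset of $\{v\ge e_j+\delta\}$ lies in $\cA_2(r-j)$.
For $j=r$ this set is empty.
Suppose that the assertion holds for some $j>s$, and let $Z\subset\{v\ge e_{j-1}+\delta\}$ be compact.
Let $Z_\infty$ be the union of $Y\cap\{v\ge e_j+\delta\}$ and of the discs $W^u(q)\cap\{v\le e_j+\delta\}$
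with $v(q)=e_j$ that meet $Y$, where $Y$ is as before.
These discs have dimension at most $d-(n+2)=n-1$, so they are slim.
By (R2) and (R1), $Z_\infty$ has a neighbourhood in $\cA_2(r-j)$.
As in \eqref{e:attr}, this neighbourhood contains $\varphi^t(Z)$ for large $t$.
By (R3) and (R1), $Z\in\cA_2(r-j+1)$.

The sets $\{v\le c_s\}$ and $\{v\ge e_s+\delta\}$ cover $\R^d$.
Hence $Q\subset A_1\cup A_2\cup A_3$ with $A_i\in\cA_i(2r)$, and we take $K_i'=K_i\cup A_i$.
\end{proof}

\noindent
{\bf 3. The initial pairs}

\smallskip\noindent
Let $k=\max\{\B(M),3\}$, and cover $M$ by smooth balls $B_1,\dots,B_k$, with repetitions allowed.
Let $Z_i=M\setminus\bigcup_{j\ne i}B_j$. This is a compact subset of $B_i$.
Call the index $i$ \emph{good} if $Z_i$ has a compact neighbourhood $K_i$ such that $(K_i,F)$ is admissible
for every compact $F\subset B_i$.

\begin{lemma}\label{l:good}
The cover can be chosen so that all indices are good.
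\end{lemma}

\begin{proof}
We make one index $i$ good without spoiling the others.
Identify $B_i$ smoothly with $\R^d$.
Choose a contact ball $U\subset B_i$ containing the origin, and a closed round ball $K_i\subset U$ about the origin.
Take $\rho\in\cD(B_i)$ with $\rho(Z_i)\subset\Int K_i$, and replace each $B_j$ by $\rho(B_j)$.
The ball $B_i$ is unchanged, and the new set $Z_i$ lies in $\Int K_i$.
Any compact $F\subset B_i$ is moved into $U$ by a radial contraction in $\cD(B_i\setminus K_i)$.
So $i$ is good.

Suppose that $j\ne i$ was good before.
The set $Z_j$ is disjoint from $B_i$, so it is unchanged.
After shrinking $K_j$ we have $\rho\in\cD(M\setminus K_j)$.
If $\phi$ shows that $(K_j,F)$ is admissible, then $\phi\rho^{-1}$ shows that $(K_j,\rho(F))$ is admissible.
So $j$ is still good.
\end{proof}

\noindent
{\bf 4. End of the proof}

\smallskip\noindent
Take a cover as in Lemma~\ref{l:good}, with the associated sets $K_i$.
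Every point of the compact set $M\setminus\bigcup_i\Int K_i$ lies in two of the balls $B_i$.
So this set is covered by compact sets $Q_1,\dots,Q_m$, where $Q_l$ lies in a contact ball $\Omega_l$ as in
Lemma~\ref{l:chart} whose closure is contained in two of the $B_i$.
Let $F_i$ be the union of those $\overline{\Omega_l}$ that lie in $B_i$.
The pairs $(K_i,F_i)$ are admissible.

Apply Proposition~\ref{p:step} to $Q_1,\dots,Q_m$ in turn.
For $Q_l$, use as the first two pairs two with $\Omega_l\subset F_i$, and as the third any other pair.
There is one because $k\ge3$.
At the end, the enlarged sets $K_1,\dots,K_k$ cover $M$, and each lies in a contact ball.
Hence $\C(M,\xi)\le k$.\qed

\section{Proof of Theorem~\ref{t:2}}\label{s:proof2}

By Theorem~\ref{t:1} and the characterisation of $\B(M)=2$ in Section~\ref{s:top},
it suffices to prove the following. By homogeneity, the choice of $p$ does not matter.

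\begin{proposition}\label{p:two}
The following are equivalent:
\begin{itemize}
\item[(i)] $\C(M,\xi)=2$;
\item[(ii)] $(M\setminus\{p\},\xi)$ is contactomorphic to $\R^d_\st$;
\item[(iii)] $(M\setminus\{p\},\xi)$ embeds into $\R^d_\st$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) $\Rightarrow$ (ii).
Let $M=U\cup U'$ with contact balls $U$ and $U'$, and assume that $p\in U\setminus U'$.
A cut-off dilation of $U$ centred at $p$ moves the compact set $M\setminus U'$ into any given neighbourhood of $p$.
The image of $U'$ is then a contact ball that avoids $p$ and contains the complement of this neighbourhood.
So $M\setminus\{p\}$ is a union of contact balls $U_1\subset U_2\subset\cdots$, each relatively compact in the next.

We conclude as in \cite{EG} and \cite[Proposition 8.12]{CKS}.
By the contact disc theorem \cite[Theorem 2.6.7]{Ge}, two contact embeddings of a closed round ball into
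$\R^d_\st$ differ by a contactomorphism of $\R^d_\st$.
(If necessary, the co-orientation is reversed by $(x,y,z)\mapsto(x,-y,-z)$.)
So we can choose contactomorphisms $\Psi_i\colon U_i\to\R^d_\st$ inductively, with $\Psi_{i+1}=\Psi_i$ on the
preimage of a round ball of radius at least $i$ that contains $\Psi_i(U_{i-1})$.
Their limit is the required contactomorphism.

\smallskip
(ii) $\Rightarrow$ (iii) is trivial.

\smallskip
(iii) $\Rightarrow$ (i).
We adapt Brown's proof of the Schoenflies theorem \cite{Br}.
Write $S=S^d_\st=\R^d_\st\cup\{\infty\}$. We use the following fact twice.
\begin{itemize}
\item[($*$)] If $Z\ne S$ is compact and $O$ is a neighbourhood of a point $a\in S$, then some contactomorphism
of $S$ is the identity near $a$ and maps $Z$ into $O$.
\end{itemize}
To see this, remove a point not in $Z\cup\{a\}$ and identify the rest with $\R^d_\st$, with $a$ as the origin.
Then use the contracting dilation flow, cut off near infinity and in the interior of a small round ball in $O$.

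Let $e\colon M\setminus\{p\}\to S$ be a contact embedding, and $\Phi\colon\R^d_\st\to M$ a contact chart with
$\Phi(0)=p$. The sets
\[
A=e\bigl(M\setminus\Phi(\R^d)\bigr),\qquad A'=S\setminus e\bigl(M\setminus\{p\}\bigr)
\]
are compact, disjoint and non-empty.
The map $\iota=e\circ\Phi$ is a contactomorphism from $\R^d\setminus\{0\}$ to $S\setminus(A\cup A')$.
Its inverse extends to a continuous map $f\colon S\to S$ with $f(A)=\{\infty\}$ and $f(A')=\{0\}$.
It suffices to find a contact ball in $S\setminus A'$ that contains $A$,
since its preimage under $e$ and $\Phi(\R^d)$ then cover $M$.

Choose a contact ball $U\supset A\cup A'$ with $\overline U\ne S$. Then $f(\overline U)\ne S$.
By ($*$) there is a contactomorphism $h$, equal to the identity near $0$, with $hf(\overline U)\subset\R^d$.
Define $g\colon\overline U\to S$ to be $\iota hf$ outside $A'$ and the identity on $A'$.
It is the identity near $A'$, and it collapses $A$ to a point $a$.
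On $U\setminus A$ it is a contact embedding that avoids $a$.
Its image is compact and misses $A$.

The set $U\setminus A'$ is open and a union of fibres of $f$, so its image under $f$ is open.
Hence $O=g(U\setminus A')$ is a neighbourhood of $a$.
By ($*$) there is a contactomorphism $h'$, equal to the identity near $a$, with $h'g(\overline U)\subset O$.
The map $g^{-1}h'g$ on $U\setminus A$ is the identity near $A$.
It therefore extends by the identity to a contact embedding of $U$ into $U\setminus A'$.
The image is the required contact ball.
\end{proof}

\section{Examples and a question}\label{s:ex}

\noindent
{\bf 1. Highly connected manifolds.}
By Theorem~\ref{t:1} and \eqref{e:conn}, every contact structure on a $p$-connected manifold satisfies
\[
\C(M,\xi)\,\le\,\max\Bigl\{3,\ \frac d{p+1}+1\Bigr\}.
\]
In particular, $\C(M,\xi)=3$ if $n\ge2$ and $M^{2n+1}$ is $(n-1)$-connected but not a homotopy sphere.
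This covers all simply connected $5$-manifolds other than $S^5$, and all Brieskorn manifolds of dimension
at least $5$ that are not homotopy spheres.

\medskip\noindent
{\bf 2. Spheres.}
Overtwisted spheres have $\C\ge3$ by \cite[Proposition 8.6]{CKS}, and hence $\C=3$.
So the upper bound in Theorem~\ref{t:3} is attained in every dimension $d\ge3$.
The lower bound is attained by the standard spheres.

Fauteux-Chapleau and Helfer \cite[Theorem 4.7]{FH} obtained exotic tight contact structures on Euclidean space
by removing a point from certain Brieskorn spheres.
By Theorem~\ref{t:2}, these tight spheres also have $\C=3$.

\medskip\noindent
{\bf 3. Two charts.}
Proposition~\ref{p:two} turns the problem of Lutz into the following one, which we leave open.

\medskip\noindent
{\bf Question.}
Let $d\ge5$, and suppose that $(M\setminus\{p\},\xi)$ is contactomorphic to $\R^d_\st$.
Must $(M,\xi)$ be the standard sphere?

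\medskip
A positive answer would have a consequence in symplectic topology.
A compactly supported symplectomorphism $\phi$ of $\R^{2n}$ lifts to a contactomorphism
$(w,z)\mapsto(\phi(w),z+G(w))$ of $\R^d_\st$, where $G$ has compact support.
Outside a large compact cylinder, define a contact embedding by this lift for $z>0$ and by the identity for $z\le0$.
Using it as the transition map to a chart at infinity, we compactify $\R^d_\st$ by one point.
The result has $\C=2$, and it is diffeomorphic to the twisted sphere determined by $\phi$.
So a positive answer would show that no exotic sphere arises from such a $\phi$.
To our knowledge this is not known; compare \cite{CaKS}.

\end{document}
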